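# Matching centrality and likelihood: Depth contours and density contours coincide beyond elliptical laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-space depth orders points by centrality, and the density orders them by likelihood. The two orderings agree for unimodal elliptical distributions, and this agreement underlies the optimality of depth-based classifiers. Dutta, Ghosh and Chaudhuri (2011) asked whether it occurs for other distributions, and showed that it does not for $\ell_p$-symmetric laws with $p\ne2$. We show that ellipticity is necessary when all density contours have the same shape, but not in general. Every convex body is the support of a log-concave density proportional to a power of its own depth, and all densities of this kind are classified. In every dimension $d\ge2$ there are also nonelliptical examples that are continuous and positive everywhere, with any polynomial tail order or with arbitrarily light tails. Consequences for process control and classification are given.

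## 1. Introduction

A depth function ranks the points of the sample space from the center of a distribution outward. Its upper level sets serve as multivariate quantile regions, and they are used for trimming, outlier detection, control charts and classification. The oldest and most studied example is the half-space depth of Tukey (1975); see Donoho and Gasko (1992) and the survey by Nagy, Schütt and Werner (2019).

In many of these tasks the optimal procedure is determined by the density, and the depth is a nonparametric substitute for it. Nothing is lost when the two functions have the same level sets. This is so for unimodal elliptical laws, and the Bayes optimality results of Ghosh and Chaudhuri (2005) and Li, Cuesta-Albertos and Liu (2012) are proved in that setting. It is natural to ask whether ellipticity is needed.

To state the question, let $P$ have density $f$ on $\mathbb R^d$, $d\ge2$. The half-space depth is
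$$
D_f(x)=\inf\{P(H): H \text{ a closed half-space containing } x\}.
$$
We call $f$ *matched* if $f=g\circ D_f$ for a strictly increasing function $g$. Equivalently, $f$ and $D_f$ order the points of $\mathbb R^d$ in the same way. Must a matched density be elliptical?

Dutta, Ghosh and Chaudhuri (2011) asked whether the contours can coincide for symmetric distributions other than the spherical ones. They proved that for $f(x)=\psi(\|x\|_p)$, with $\psi$ decreasing, they coincide only if $p=2$. A related result in convex geometry points the same way. The depth regions of the uniform law on a convex body are its floating bodies, and Schütt and Werner (1994) showed that a body homothetic to a sequence of its floating bodies, with parameters tending to zero, is an ellipsoid. We know of no earlier example of a nonelliptical matched density.

We show that these rigidity results depend on the contours having a fixed shape. Under that assumption we prove rigidity for every shape, with no symmetry or moment condition. Once the shape may vary with the level, the answer to the question is negative.

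As an illustration, take the uniform law on a very large regular simplex. Its deepest regions are nearly simplices pointing the opposite way. Put a much larger mass uniformly on one of them. This does not alter that region or any region outside it, and the deepest regions now point in the original direction. Repeating the step, and moving the starting simplex out to infinity, leads to a matched density whose contours keep alternating between the two orientations.

Section 2 contains the main results and Section 3 their statistical consequences. Section 4 lists some remaining questions. The proofs are in Section 5.

## 2. Main results

### 2.1. Contours of a fixed shape

A *star body* is a compact set $K$, star-shaped about the origin, whose gauge $\|x\|_K=\inf\{t>0:x\in tK\}$ is finite and continuous.

**Theorem 1.** *Let $K$ be a star body and let $f(x)=\psi(\|x\|_K)$ be a probability density, with $\psi$ nonincreasing on $(0,\infty)$. If $D_f$ is constant on $\{x:\|x\|_K=t\}$ for every $t>0$, then $K$ is an ellipsoid centered at the origin.*

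**Remark 1.** For the unit ball of $\ell_p$ this is Theorem 1 of Dutta, Ghosh and Chaudhuri (2011). Here $K$ is not assumed to be symmetric, convex or smooth, and the tail of $f$ may be arbitrarily heavy.

### 2.2. Bounded support

Next we let the contours change shape and take $g$ to be a power.

**Theorem 2.** *Let $0<\gamma<1$. For every convex body $K\subset\mathbb R^d$ there is exactly one probability density $f_K$ that is positive precisely on the interior of $K$ and satisfies*
$$
f_K=c\,D_{f_K}^{\,\gamma}\qquad\text{for some } c>0. \tag{1}
$$
*This density is continuous and log-concave. Conversely, every probability density satisfying (1) equals $f_K$ for some convex body $K$.*

**Remark 2.** By uniqueness, $f_K$ inherits all affine symmetries of $K$. It is elliptical only if $K$ is an ellipsoid. Taking for $K$ the unit ball of $\ell_p$, $1\le p\le\infty$, $p\neq2$, gives a nonelliptical matched density with all the symmetries of the $\ell_p$-norm.

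### 2.3. Densities that are positive everywhere

In Theorem 2 the nonelliptical shape is imposed by the boundary of the support. Our main result is that no boundary is needed. Say that a set $L$ is *$\eta$-close in shape* to $M$ if $M\subset\lambda L\subset(1+\eta)M$ for some $\lambda>0$. Let $\Delta$ be a regular simplex centered at the origin.

**Theorem 3.** *Let $d\ge2$ and $\eta>0$.*

(a) *For every $\alpha>0$ there is a continuous matched density $f$ on $\mathbb R^d$ with*
$$
c_1(1+\|x\|)^{-d-\alpha}\le f(x)\le c_2(1+\|x\|)^{-d-\alpha},\qquad x\in\mathbb R^d,
$$
*for some $c_1,c_2>0$. It has upper level sets $L_0\subset L_1\subset\cdots$ exhausting $\mathbb R^d$ such that $L_j$ is $\eta$-close in shape to $(-1)^j\Delta$.*

(b) *Let $\varphi>0$ be nonincreasing. Then (a) also holds with the two bounds replaced by $f>0$ everywhere and $f(x)\le\varphi(\|x\|)$ for $\|x\|>d$.*

(c) *For $d=2$ there is a continuous, everywhere positive, centrally symmetric matched density with upper level sets $L_0\subset L_1\subset\cdots$ exhausting $\mathbb R^2$ that are $\eta$-close in shape, alternately, to the square $[-1,1]^2$ and to its polar.*

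**Remark 3.** For small $\eta$ these densities are not elliptical. By (b), no moment condition or upper bound on the tail restores ellipticity. By (a), neither does a two-sided power law bound of any order.

## 3. Impact on applications

### 3.1. Statistical process control

The depth-based chart of Liu (1995) signals when an observation falls outside a depth region of the in-control law, chosen to give a prescribed false alarm rate. If the in-control density is matched, this region is an upper level set of the density. By the Neyman–Pearson lemma it then has the smallest volume among all acceptance regions with the same false alarm rate. For the densities of Theorems 2 and 3, the population chart therefore has this optimality property at every rate, however small.

### 3.2. Classification

The maximum depth classifier assigns a point to the population in which it is deepest. Suppose that the populations are equally likely translates of a matched density. Comparing depths is then the same as comparing densities, so the population classifier is the Bayes rule. Theorem 3 shows that this conclusion of Ghosh and Chaudhuri (2005) holds in some skewed, nonelliptical location families of full support.

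Theorem 2 allows the populations to differ in shape as well. Let $f_i=c_iD_i^\gamma$, $i=1,2$, be the densities attached to two arbitrary convex bodies, and let $\pi_1,\pi_2$ be the prior probabilities. Then $\pi_2f_2>\pi_1f_1$ if and only if
$$
D_2>\Big(\frac{\pi_1c_1}{\pi_2c_2}\Big)^{1/\gamma}D_1 .
$$
Hence the Bayes rule is a linear $DD$-classifier in the sense of Li, Cuesta-Albertos and Liu (2012).

## 4. Concluding remarks

Agreement of depth and density contours does not characterize the elliptical laws, although it does so among densities with homothetic contours.

Our everywhere positive examples oscillate in shape. They are therefore not multivariate regularly varying, and we do not claim that they are smooth or log-concave. We also do not decide whether Theorem 3(c) extends to $d\ge3$. Its proof uses the fact that the deepest regions of a centrally symmetric planar body approximate its polar, turned by a right angle. In higher dimensions the polar of the intersection body appears instead. The fixed points of that operation are the subject of the fifth problem of Busemann and Petty (1956), so a different mechanism seems necessary.

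## 5. Proofs

We write $|A|$ for volume, $B$ for the Euclidean unit ball and $h_K$ for the support function of $K$. Classical facts on convex bodies can be found in Schneider (2014).

The depth $D_\mu$ of a finite absolutely continuous measure $\mu$ is defined by the same formula as before, and we write $D_F$ if $\mu$ has density $F$. It is continuous and vanishes at infinity. The infimum is attained by a half-space with $x$ on its boundary. The *depth regions* $\{D_\mu\ge\delta\}$, $\delta>0$, are compact and convex, and $\sup|D_F-D_{F'}|\le\|F-F'\|_1$.

We use two further observations. First, translating a half-space shows that
$$
D_\mu(x')<\mu(H)\quad\text{if } x'\in\operatorname{int}H \text{ and the density is positive near } x'. \tag{2}
$$
Second, let $K$ be convex with $aB\subset K\subset bB$, let $u$ be a unit vector, and put $K_s=\{y\in u^\perp:y+su\in K\}$. Convex combinations with the points $\pm au$ give
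$$
(1-|s|/a)K_0\subset K_s\subset(1+|s|/a)K_0,\qquad |s|<a. \tag{3}
$$
So the symmetric difference of $K_s$ and $K_0$ has $(d-1)$-volume at most $C|s|$, with $C=C(a,b,d)$.

**Lemma 1.** *Let $\nu$ be a probability measure on $(0,\infty)$. Let $a$ be a bounded measurable function on $(0,\infty)$ that vanishes on $(1,\infty)$ and satisfies $a(s)=a_0+O(s)$ as $s\downarrow0$. If $\int a(t/r)\,\nu(dr)=0$ for almost all $t>0$, then $a=0$ almost everywhere.*

*Proof.* Letting $t\downarrow0$ gives $a_0=0$. Hence $\hat a(z)=\int_0^1a(s)s^{z-1}ds$ is holomorphic for $\operatorname{Re}z>-1$. By Fubini's theorem, $\hat a(i\omega)\int r^{i\omega}\nu(dr)=0$ for real $\omega$. The second factor is nonzero near $\omega=0$. Thus $\hat a\equiv0$, and uniqueness for Fourier transforms completes the proof. ∎

*Proof of Theorem 1.* Write $D_f(x)=\delta(\|x\|_K)$. The convex set $\{D_f\ge\delta(t)\}$ contains the boundary of $tK$, and hence $tK$ itself. So $\delta$ is nonincreasing. A depth region at a level below $\delta(0)>0$ is then a dilate of $K$, and $K$ is convex. Since $\psi$ is nonincreasing, $P$ is the law of $\xi Y$, where $Y$ is uniform on $K$ and $\xi>0$ is independent of $Y$. Let $\nu$ be the law of $\xi$, and put
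$$
T(u,t)=P\{x:\langle x,u\rangle\ge t\}.
$$

For $x_0\in\partial K$, let $N(x_0)=\{u:h_K(u)=\langle x_0,u\rangle=1\}$ be the subdifferential of the gauge at $x_0$. We claim that for every extreme point $u$ of $N(x_0)$,
$$
T(u,t)=\delta(t),\qquad t>0. \tag{4}
$$
Suppose first that $N(x_0)=\{u\}$. If $\delta(t)=0$, then $f$ vanishes outside $tK$ and (4) is clear. If $\delta(t)>0$, then $f>0$ on the interior of $tK$. By (2), a minimizing half-space at $tx_0$ does not meet this interior. It is therefore $\{\langle\cdot,u\rangle\ge t\}$, which gives (4). In general, an extreme point of the subdifferential is a limit of gradients at nearby points (Rockafellar, 1970, Theorem 25.6), and (4) follows by continuity.

Fix such a pair $x_0,u$. By (4), the function
$$
w\mapsto T(w,t\langle x_0,w\rangle)=\int\Phi_{t/r}(w)\,\nu(dr),\qquad \Phi_s(w)=\frac{|\{y\in K:\langle y-sx_0,w\rangle\ge0\}|}{|K|},
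$$
is minimal at $w=u$. Near $u$ the functions $\Phi_s$ are Lipschitz uniformly in $s$; those with $s\ge2$ vanish there. For $s>1$ the gradient of $\Phi_s$ at $u$ is zero. For $s<1$ it is, as in Dupin's classical computation, a fixed positive multiple of
$$
a(s)=\int_{K\cap\{\langle y,u\rangle=s\}}(y-sx_0)\,d\mathcal H^{d-1}(y).
$$
Put $a(s)=0$ for $s\ge1$. Dominated convergence gives $\int a(t/r)\,\nu(dr)=0$ whenever $t$ is not an atom of $\nu$. By (3), Lemma 1 applies to each coordinate of $a$. Since $a$ is continuous on $(0,1)$, the section $K\cap\{\langle y,u\rangle=s\}$ has centroid $sx_0$ for every $0<s<1$.

Now let $w\in N(x_0)$. On this section $\langle y-sx_0,w\rangle\le1-s$. An $m$-dimensional convex body $M$ with centroid at the origin satisfies $-M\subset mM$. Hence $\langle y-sx_0,w\rangle\ge-(d-1)(1-s)$ on the section. With $w'=(du-w)/(d-1)$, this says that
$$
\langle y,w'\rangle\le1=\langle x_0,w'\rangle\qquad\text{for } y\in K \text{ with } 0<\langle y,u\rangle<1 .
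$$
By continuity the inequality holds for all $y\in K$ near $x_0$, and by convexity for all $y\in K$. Thus $w'\in N(x_0)$. As $u=w/d+(d-1)w'/d$ is extreme, $w=u$.

So every $N(x_0)$ is a singleton, and (4) holds for all $u$ with $h_K(u)=1$. Letting $t\downarrow0$ shows that all half-spaces bounded by a hyperplane through the origin contain the same volume of $K$. By Funk's theorem (see Schneider, 1970), a convex body with this property satisfies $K=-K$.

Finally, let $h_K(u)=h_K(u')=1$. Lemma 1, applied to $\mathbb P(\langle Y,u\rangle\ge s)-\mathbb P(\langle Y,u'\rangle\ge s)$, shows that the symmetric variables $\langle Y,u\rangle$ and $\langle Y,u'\rangle$ have the same law. By homogeneity, $\mathbb E\langle Y,u\rangle^2=c\,h_K(u)^2$ for all $u$. So $h_K^2$ is a positive definite quadratic form. ∎

*Proof of Theorem 2.* We use monotone iteration for concave operators, in the manner of Krasnosel'skii (1964). For integrable $F\ge0$, let $\mathcal TF=D_F^\gamma$. The operator $\mathcal T$ is monotone, and $\mathcal T(\lambda F)=\lambda^\gamma\mathcal TF$. It preserves log-concavity, because $D_F$ is an infimum of the functions $x\mapsto\int F(y)\mathbf 1\{\langle y-x,u\rangle\ge0\}\,dy$, which are log-concave by Prékopa's (1973) theorem. Probability densities satisfying (1) correspond, by normalization, to nonzero fixed points of $\mathcal T$.

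Let $F_0=a\mathbf 1_K$ with $a=|K|^{\gamma/(1-\gamma)}$. Then $\mathcal TF_0\le F_0$. So $\mathcal T^kF_0$ decreases to a log-concave function $F_K$. By dominated convergence $F_K$ is a fixed point. In particular it is continuous, and it vanishes outside $\operatorname{int}K$.

To prove positivity, assume $0\in\operatorname{int}K$. Put $w(x)=(1-\|x\|_K)_+^\beta$ with $\beta=\gamma d/(1-\gamma)$. If $\|x\|_K=1-\varepsilon<1$, then $w\ge(\varepsilon/2)^\beta$ on $x+(\varepsilon/2)K$. Therefore
$$
D_w(x)\ge(\varepsilon/2)^{\beta+d}D_{\mathbf 1_K}(0).
$$
Since $\gamma(\beta+d)=\beta$, we get $\mathcal Tw\ge bw$ for some $b>0$. For small $\lambda>0$ it follows that $\lambda w\le F_0$ and $\mathcal T(\lambda w)\ge\lambda w$. Hence $F_K\ge\lambda w>0$ on $\operatorname{int}K$.

The construction also shows that, for a nonsingular matrix $A$,
$$
F_{AK+z}(Ax+z)=|\det A|^{\gamma/(1-\gamma)}F_K(x). \tag{5}
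$$

Now let $F$ be any nonzero fixed point. It is bounded and continuous, and $\Omega=\{F>0\}$ is open and convex. If $L\subset\Omega$ is a convex body, then $F_L\le MF$ for some $M$. Iterating $\mathcal T$ gives $F_L\le M^{\gamma^k}F$ for all $k$, so $F_L\le F$. By (5), $\int F_L$ is proportional to $|L|^{1/(1-\gamma)}$ when $L$ ranges over simplices. An unbounded open convex set contains simplices of arbitrarily large volume, so $\Omega$ is bounded.

Let $K$ be the closure of $\Omega$, and again assume $0\in\operatorname{int}K$. Taking $L=\lambda K$ and letting $\lambda\uparrow1$ in (5) gives $F\ge F_K$. On the other hand $F\le MF_0$ for some $M$, so $F\le M^{\gamma^k}\mathcal T^kF_0\to F_K$. Thus $F=F_K$. ∎

The proof of Theorem 3 requires four lemmas. Let $G$ be the symmetry group of $\Delta$ or, for part (c), of the square. A *$G$-body* is a $G$-invariant convex body. The *size* of a compact convex set $K$ is the mean $s(K)$ of $h_K$ over the unit sphere. Size is continuous, and strictly increasing under inclusion.

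Since $G$ acts irreducibly, the John ellipsoid of a $G$-body is a centered ball. John's theorem then gives
$$
(s(K)/d)\,B\subset K\subset d\,s(K)\,B. \tag{6}
$$
So the $G$-bodies of size 1 form a compact family in the Hausdorff distance $d_H$. By compactness, for $G$-bodies $L\subset K$ with $s(L)\ge(1-\varepsilon)s(K)$,
$$
d_H\big(L/s(L),K/s(K)\big)\to0\quad\text{uniformly as }\varepsilon\to0. \tag{7}
$$
We scale $\Delta$ to have size 1, and write its vertices as $bv_0,\dots,bv_d$ with unit vectors $v_i$. From now on, $c,C,c_k,C_k$ denote positive constants that depend only on $d$.

**Lemma 2.** (i) *Let $\mu$ be $G$-invariant, with a density that is positive on an open convex set $\Omega$ and zero almost everywhere outside it. Then $D_\mu$ is strictly decreasing along rays from the origin within $\Omega$. The size of $\{D_\mu\ge\delta\}$ decreases continuously and strictly from that of $\Omega$ (possibly infinite) to $0$ as $\delta$ runs through $(0,D_\mu(0))$.*

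(ii) *For any $\mu$, if $\mu'$ is concentrated on $\{D_\mu\ge\delta\}$, then $\{D_{\mu+\mu'}\ge\delta'\}=\{D_\mu\ge\delta'\}$ for $0<\delta'\le\delta$.*

*Proof.* (i) Let $x\in\Omega\setminus\{0\}$ and $0\le\lambda<1$. The region $\{D_\mu\ge D_\mu(x)\}$ contains the convex hull of the orbit of $x$, so it has $\lambda x$ as an interior point. A minimizing half-space at $\lambda x$ therefore contains a point $x'$ of this region in its interior. By (2), $D_\mu(\lambda x)>D_\mu(x')\ge D_\mu(x)$. It follows that the radial function of $\{D_\mu\ge\delta\}$ is continuous and strictly decreasing in $\delta$, which gives the second assertion.

(ii) If $D_\mu(x)<\delta'$, some half-space $H\ni x$ has $\mu(H)<\delta'$. It misses $\{D_\mu\ge\delta\}$, so $(\mu+\mu')(H)<\delta'$. The other inclusion is obvious. ∎

For a unit vector $u$, let $V_K(u)$ be the fraction of the volume of $K$ lying in $\{\langle\cdot,u\rangle\ge0\}$, and let $\theta(u)=\min_i\|u-v_i\|$.

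**Lemma 3.** *Let $G$ be the group of $\Delta$. There is $\eta_0>0$ such that, for $G$-bodies $K$ of size 1 and all unit vectors $u$,*

(i) $|V_K(u)-V_K(v_0)|\le C\theta(u)^2$;

(ii) $V_K(u)-V_K(v_0)\ge c\,\theta(u)^2$ *if $d_H(K,\Delta)\le\eta_0$.*

*Proof.* Grünbaum (1960) showed that a half-space bounded by a hyperplane through the centroid contains at least the fraction $(d/(d+1))^d$ of a convex body. Equality holds only for cones with base parallel to the hyperplane and apex in the half-space; see also Myroshnychenko, Stephen and Zhang (2018). Thus $V_\Delta$ attains its minimum exactly at the $v_i$. Since $V_K\to V_\Delta$ uniformly as $K\to\Delta$, it suffices to prove both assertions when $\theta(u)$ is less than a small constant. By symmetry we may take $u$ proportional to $v_0+w$, with $w\in v_0^\perp$ small. Then $\|w\|$ is comparable to $\theta(u)$.

Let $K_s$ be the sections orthogonal to $v_0$. The stabilizer of $v_0$ fixes no nonzero vector of $v_0^\perp$, so $\int_{K_0}y\,dy=0$. Therefore
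$$
|K|\,\big(V_K(u)-V_K(v_0)\big)=\int_{v_0^\perp}\int_{-\langle w,y\rangle}^{0}\big(\mathbf 1_{K_s}(y)-\mathbf 1_{K_0}(y)\big)\,ds\,dy, \tag{8}
$$
where the inner integral is oriented. Only $|s|\le d\|w\|$ contributes, and (i) follows from (3).

For (ii), put $s_0=b/(2d)$ and $\kappa=1/(2b)$. We have $\Delta_{-s_0}=(1+s_0/b)\Delta_0$. Hence $K_{-s_0}\supset(1+\kappa s_0)K_0$ if $\eta_0$ is small. Convexity then gives
$$
K_{-s}\supset(1+\kappa s)K_0,\qquad 0\le s\le s_0 .
$$
For $s>0$ with $K_s$ nonempty, convexity also gives, with some $\lambda\in(0,1)$,
$$
K_0\supset\lambda K_s+(1-\lambda)K_{-s_0}\supset\lambda K_s+(1-\lambda)K_0 .
$$
Comparing support functions yields $K_s\subset K_0$. So the inner integral in (8) is nonnegative for every $y$, provided $d\|w\|\le s_0$.

Now keep only those $y\notin K_0$ that make an angle at most $\pi/3$ with $w$. They satisfy $\langle w,y\rangle\ge\|w\|/(2d)$ by (6). Those lying in $(1+\kappa s)K_0$ form a set of $(d-1)$-volume at least $cs$. Integrating over $0\le s\le\|w\|/(2d)$ proves (ii). ∎

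The next two lemmas describe the deep regions of a mixture dominated by one layer. Fix $R>2$, $0<\varepsilon\le1/2$, $0<\rho\le1/4$ and $0<\zeta\le1$. Let $K$ be a $G$-body of size $S=Rr$. We say that $\mu$ is *dominated by $K$* if it is a finite mixture of uniform laws on $G$-bodies and $\mu=\mu_0+\mu_1+\mu_2$, where, for some $m>0$,

- $\mu_1$ has mass $m$, and its bodies lie in $K$ and have size at least $(1-\varepsilon)S$;
- $\mu_2$ has mass at most $4\rho m$, and its bodies have size at least $S$;
- $\mu_0$ has mass at most $\zeta m$.

For a unit vector $u$, write $T(u,t)=\mu\{\langle\cdot,u\rangle\ge t\}$ and $T_0(u)=(\mu_1+\mu_2)\{\langle\cdot,u\rangle\ge0\}$. Let $a(u)$ be the density at $0$ of the projection of $\mu_1+\mu_2$ on $u$. By (3) and (6), for $0\le t\le C_0r$ with any fixed $C_0$,
$$
|T(u,t)-T_0(u)+t\,a(u)|\le Cm(R^{-2}+\zeta). \tag{9}
$$
By (6), the radial functions of $G$-bodies of size 1 are uniformly Lipschitz and bounded away from $0$. Hence
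$$
cm/S\le a(u)\le Cm/S,\qquad a(u)\le(1+C\|u-u'\|)\,a(u'). \tag{10}
$$

**Lemma 4.** *Let $G$ be the group of $\Delta$ and let $0<\eta_1\le\min(\eta_0/2,1)$. There are $\varepsilon,\rho,R_0$, and for each $R\ge R_0$ a number $\zeta$, with the following property. If $\mu$ is dominated by $K$ and $d_H(K/S,\pm\Delta)\le\eta_1$, then any depth region $Q$ of $\mu$ of size $r$ satisfies $d_H(Q/r,\mp\Delta)\le\eta_1$.*

*Proof.* By reflection we may assume that $K/S$ is close to $\Delta$. By (7), choose $\varepsilon$ so that the bodies of $\mu_1$, scaled to size 1, are within $\eta_0$ of $\Delta$. Apply Lemma 3(ii) to $\mu_1$ and Lemma 3(i) to $\mu_2$. For small $\rho$ this gives
$$
T_0(u)-T_0(v_0)\ge c\,m\,\theta(u)^2. \tag{11}
$$

Put $\beta=\eta_1/(2d)$ and
$$
M_q=\{x:\langle x,v_i\rangle\le q\text{ for all }i\}=-(dq/b)\Delta .
$$
Let $br/d\le q\le2br/d$. We claim that
$$
(1-\beta)M_q\subset\{D_\mu\ge T(v_0,q)\}\subset M_q. \tag{12}
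$$
For large $R$ the density of $\mu$ is positive near each $qv_i$. Also $T(v_i,q)$ does not depend on $i$. This gives the second inclusion.

For the first, let $x\in(1-\beta)M_q$ and let $u$ be a unit vector. Choose $v_i$ with $\|u-v_i\|=\theta(u)=:\theta$. Since $M_q\subset dqB$, we have $\langle x,u\rangle\le t:=(1-\beta)(1+d\theta)q$. By (10),
$$
q\,a(v_i)-t\,a(u)\ge q\,a(v_i)(\beta-C\theta)\ge\frac mR\,(c_1\beta-C_1\theta).
$$
Combining this with (9) and (11), we obtain
$$
\frac{T(u,t)-T(v_i,q)}{m}\ge c\theta^2+\frac{c_1\beta-C_1\theta}{R}-C_2(R^{-2}+\zeta)\ge\frac{c_1\beta}{R}-\frac{C_3}{R^2}-C_2\zeta .
$$
The right side is positive if $R$ is large and then $\zeta$ is small. This proves (12).

Apply (12) with $q=br/d$ and with $q=br/(d(1-\beta))$. The first region has size at most $r$ and the second has size at least $r$. Depth regions are nested, so $Q$ lies between them:
$$
(1-\beta)(-\Delta)\subset Q/r\subset(1-\beta)^{-1}(-\Delta).
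$$
Since $\Delta\subset dB$, the lemma follows. ∎

For $G$-bodies, put $\varrho(K,L)=\min\{\log(\lambda'/\lambda):\lambda L\subset K\subset\lambda'L\}$. This is a scale-invariant pseudometric, and $\varrho(K^\circ,L^\circ)=\varrho(K,L)$ for the polar bodies.

**Lemma 5.** *Let $d=2$ and let $G$ be the group of the square. For every $\kappa>0$ there are $\varepsilon,\rho,R,\zeta$ such that, if $\mu$ is dominated by $K$, any depth region $Q$ of $\mu$ of size $r$ satisfies $\varrho(Q,K^\circ)\le\kappa$.*

*Proof.* By central symmetry, $T_0(u)$ is a constant $T_0\ge m/2$. Let $L=K/S$, with radial function $\ell$. Since $L$ is invariant under a quarter turn, $L\cap u^\perp$ has length $2\ell(u)$. By (7),
$$
a(u)=\frac{2m\,\ell(u)}{S|L|}\,(1+o(1))\qquad\text{as }\varepsilon,\rho\to0,
$$
uniformly in $u$ and $K$. Moreover $L^\circ=\{x:\langle x,u\rangle\le1/\ell(u)\text{ for all unit }u\}$.

Fix $\beta\in(0,1/2)$ with $((1+\beta)/(1-\beta))^2\le e^\kappa$. Let $\lambda$ be either of the numbers $r/((1\pm\beta)s(L^\circ))$, and put $\delta=T_0-2\lambda m/(S|L|)$. Note that $T_0-\delta$ is of order $m/R$. Take $\varepsilon,\rho$ small, then $R$ large, and then $\zeta$ small. By (9), for all $u$,
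$$
T\big(u,(1+\beta)\lambda/\ell(u)\big)<\delta<T\big(u,(1-\beta)\lambda/\ell(u)\big).
$$
Hence $(1-\beta)\lambda L^\circ\subset\{D_\mu\ge\delta\}\subset(1+\beta)\lambda L^\circ$. As in Lemma 4, $Q$ lies between the regions given by the two values of $\lambda$, and the bound follows. ∎

*Proof of Theorem 3.* We choose a radial profile, build finitely many layers from the outside inward, and pass to the limit.

*The profile.* For $j\ge0$ choose parameters $\varepsilon_j,\rho_j,R_j,\zeta_j$ as follows.

- For (a) and (b), take them from Lemma 4, independent of $j$, with $\eta_1$ small in terms of $\eta$. For (a), take $R$ so large that also $R^{-\alpha}\le\rho$.
- For (c), take them from Lemma 5 with $\kappa_j=2^{-j-1}\log(1+\eta)$.

Put $r_0=1$ and $r_{j+1}=R_jr_j$. Choose $m_1,m_2,\ldots>0$ with $m_{j+2}\le\rho_jm_{j+1}$. Define a finite measure $\nu$ on $(0,\infty)$ with density $t^d$ on $(0,1]$ and, for each $j\ge0$, with

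- mass $\zeta_jm_{j+1}$ spread uniformly on $(r_j,(1-\varepsilon_j)r_{j+1}]$;
- mass $m_{j+1}$ spread uniformly on $((1-\varepsilon_j)r_{j+1},r_{j+1}]$.

Then $\nu$ has a positive density, and $\nu((r_{j+1},\infty))\le4\rho_jm_{j+1}$. Let $A_j=(-1)^j\Delta$ in cases (a) and (b). In case (c), let $A_j$ be alternately the square and its polar, scaled to size 1.

*Finitely many layers.* Fix $n\ge1$. Take a grid $r_n=t_1>t_2>\cdots>t_N>t_{N+1}=0$ of mesh at most $1/n$ that contains all the interval endpoints above that lie in $(0,r_n]$. Let $K^1=r_nA_n$. Given $K^1,\dots,K^k$, put
$$
\mu^k=\sum_{l\le k}\nu((t_{l+1},t_l])\,\frac{\mathbf 1_{K^l}(x)}{|K^l|}\,dx .
$$
For $k<N$, let $K^{k+1}$ be the depth region of $\mu^k$ of size $t_{k+1}$, which exists by Lemma 2(i). By Lemma 2(ii) and induction, $K^2,\dots,K^{k+1}$ are depth regions of $\mu^{k+1}$. In particular the $K^k$ are nested $G$-bodies, and all but the first are depth regions of $\mu^N$.

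Write $K_n(t)=K^k$ for $t_{k+1}<t\le t_k$. If $t_{k+1}=r_j$, then $\mu^k$ is dominated by $K_n(r_{j+1})$, with the parameters of index $j$. Downward induction on $j$, using Lemma 4 or Lemma 5, gives for all $j\le n$
$$
d_H\big(K_n(r_j)/r_j,A_j\big)\le\eta_1,\qquad\text{respectively}\qquad\varrho\big(K_n(r_j),A_j\big)\le\sum_{i\ge j}\kappa_i\le\log(1+\eta). \tag{13}
$$

*The limit.* By (6) and Blaschke's selection theorem, along a subsequence $K_n(t)$ converges for every rational $t>0$ to a $G$-body $K(t)$ of size $t$. For irrational $t$, every subsequential limit has size $t$ and lies in $\bigcap_{t'>t,\,t'\in\mathbb Q}K(t')$, which also has size $t$. So $K_n(t)$ converges for every $t>0$, and (13) passes to the limit.

By dominated convergence, the densities $F_n$ of the measures $\mu^N$ converge in $L^1$ to
$$
F(x)=\int_0^\infty\frac{\mathbf 1_{K(t)}(x)}{|K(t)|}\,\nu(dt).
$$
This function is $G$-invariant and everywhere positive. Also $D_{F_n}\to D_F$ uniformly. For fixed $t$ and large $n$, $D_{F_n}$ is constant on $\partial K_n(t)$. Hence $D_F$ equals a constant $\delta(t)$ on $\partial K(t)$. By Lemma 2(i),
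$$
K(t)=\{D_F\ge\delta(t)\},
$$
and $\delta$ is a decreasing homeomorphism of $(0,\infty)$ onto $(0,D_F(0))$.

Put $\tau(x)=\delta^{-1}(D_F(x))$ for $x\neq0$, and $\tau(0)=0$. Then $x\in K(t)$ if and only if $t\ge\tau(x)$, so
$$
F(x)=\int_{\tau(x)}^\infty\frac{\nu(dt)}{|K(t)|}. \tag{14}
$$
By (6), $|K(t)|$ is of order $t^d$, so the integral is finite even when $\tau(x)=0$. Since $\nu$ has a positive density, (14) expresses $F$ as a continuous, strictly increasing function of $D_F$. Therefore $f=F/\nu((0,\infty))$ is a continuous, positive, matched probability density. By (13), its level sets $L_j=K(r_j)$ have the stated shapes. In case (c) it is centrally symmetric, because $G$ contains $-I$.

*The tails.* By (6), $\|x\|/d\le\tau(x)\le d\|x\|$. If $r_j<\tau(x)\le r_{j+1}$, then (14) gives
$$
c\,m_{j+2}\,r_{j+2}^{-d}\le F(x)\le C\,m_{j+1}\,r_j^{-d}.
$$
The choice $m_j=R^{-\alpha j}$ proves (a). For (b), note that $\nu((0,\infty))\ge1/(d+1)$ and $\|x\|\le dr_{j+1}$. It therefore suffices to impose the additional condition $(d+1)C\,m_{j+1}\le\varphi(dr_{j+1})$ for all $j$. ∎
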